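# Reconfiguration of Rainbow Spanning Trees and Common Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanning tree of an edge-colored graph is *rainbow* if its edges have distinct colors. Such trees are common bases of two matroids, so one can be found in polynomial time. We study the problem of deciding whether two of them are linked by edge flips through rainbow spanning trees.

We first show that this problem is PSPACE-complete, even for outerplanar graphs of maximum degree three in which every color appears at most twice.

We then determine the complexity of reconfiguring common bases for every pair of classes among partition, laminar, graphic, cographic and transversal matroids. The problem is polynomial when one matroid is a partition matroid and the other is laminar. It is PSPACE-complete for all the remaining pairs.

## 1 Introduction

In a *reconfiguration problem* we are given two solutions of a search problem, and we ask whether small changes can lead from one to the other without ever leaving the set of solutions. Ito et al. [8] showed that this is often PSPACE-complete when the search problem is NP-hard. They also gave two basic tractable cases: the bases of a matroid and the matchings of a graph.

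Matroid intersection generalizes both matroid bases and bipartite matchings, so it is the natural next case. Its reconfiguration problem is polynomial for two partition matroids [8, 11]. For matroids given by oracles, Kobayashi, Mahara and Schwarcz [10] proved that exponentially many queries are needed. This lower bound says nothing about the classes in which matroid intersection is usually applied. In particular, it leaves open the case of a graphic matroid and a partition matroid, that is, of rainbow spanning trees.

An *edge flip* replaces one edge of a spanning tree by another edge. More generally, an *exchange* replaces one element of a set by another element. We consider the following problems.

**Rainbow Spanning Tree Reconfiguration (RSTR)**
**Input:** An edge-colored graph $H$ and two rainbow spanning trees $T_1,T_2$.
**Output:** yes exactly when edge flips lead from $T_1$ to $T_2$ through rainbow spanning trees.

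**Common Base Reconfiguration**
**Input:** Two matroids on the same ground set and two common bases $B_1,B_2$.
**Output:** yes exactly when exchanges lead from $B_1$ to $B_2$ through common bases.

**Our results.** Our main result is that the first problem is hard on very simple graphs.

**Theorem 1.** *RSTR is PSPACE-complete, even for simple outerplanar graphs of maximum degree three in which every color appears on at most two edges. For every fixed $k$, the same holds if a step may replace up to $k$ edges.*

The proof adapts the method that Bousquet, Ito, Kobayashi, Mizuta, Ouvrard, Suzuki and Wasa [3] introduced for spanning trees with at most three leaves. They start from the reduction of Vertex Cover to Hamiltonian Path [7], in which each vertex has a chain running through the gadgets of its edges. A single defect, the third leaf, switches a chain by walking along it. A vertex cover can be read from every tree met on the way.

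We keep this plan, but we have no degree constraint to keep the defect on its chain. Our defect is the unique part of the tree that joins two fixed vertices, and it travels by way of the colors. The main new ingredient is a ten-edge gadget that two chains cross, and in which the defect cannot pass from one chain to the other.

We then extend Theorem 1 to a classification.

**Theorem 2.** *Choose two classes, possibly equal, among partition, laminar, graphic, cographic and transversal matroids. Common Base Reconfiguration for this pair is polynomial if one class is that of partition matroids and the other is that of partition or laminar matroids. Otherwise it is PSPACE-complete.*

To our knowledge, only the case of two partition matroids was known. Our algorithm rests on a connectivity lemma for arbitrary matroids, which has the following consequence.

**Theorem 3.** *Let $H$ be an edge-colored graph. Assume that, for every partition of $V(H)$ into $p\ge2$ sets, the edges between different sets carry at least $p$ colors. Then any two rainbow spanning trees of $H$ are linked by edge flips through rainbow spanning trees.*

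With $p-1$ in place of $p$, this is the classical condition for a rainbow spanning tree to exist [13, Chapter 41]. So one spare color in each of these inequalities makes the problem trivial.

**Related work.** Edge flips between spanning trees have been studied under constraints on the number of leaves [3], and on the degrees or the diameter [4]. Reconfiguration for matroid parity is considered in [5].

For some special pairs of matroids, the answer is always positive. This holds for arborescences [9], for unions of $k$ arborescences [10], and for a regular matroid paired with its dual [1]. Arborescences with a given root are the rainbow spanning trees for the coloring of each arc by its head. Theorem 1 shows that arbitrary colorings behave very differently. It also contrasts with the recently announced approximation scheme for counting common bases [12].

Our edge-gadget behaves like the *locking 2-toggle* of Demaine, Hendrickson and Lynch [6], with the defect as their robot. Our connectivity lemma uses the standard exchange digraph of matroid intersection [13]. It extends the idea, used for matchings in [8], of moving an unsaturated vertex along an alternating path.

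**Definitions.** Graphs may have parallel edges unless they are called simple. We write $B+x-y$ for $(B\cup\{x\})\setminus\{y\}$.

A *laminar matroid* is given by a family of sets, any two of which are nested or disjoint, and by a capacity for each set. A set is independent if it exceeds no capacity. When the family partitions the ground set, we obtain a *partition matroid*. Graphic and cographic matroids are given by a graph. A *transversal matroid* is given by a bipartite graph between elements and *slots*; a set is independent if it can be matched into the slots.

We write $r_M$ for the rank function of $M$. If $I$ is independent and $I+x$ is not, then $C_M(I,x)$ is the unique circuit contained in $I+x$.

All the problems above belong to PSPACE: one guesses the steps one at a time and applies Savitch's theorem. So our completeness proofs only address hardness.

## 2 Rainbow spanning trees

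This section proves Theorem 1. We first obtain hardness for series-parallel graphs, and then modify the instance in Sections 2.4 and 2.5.

Let $G$ be a graph whose vertices are partitioned into nonempty independent sets $V_1,\dots,V_n$, called *parts*. An *independent transversal* is an independent set with exactly one vertex in each part. We reduce from the following problem.

**Independent Transversal Reconfiguration (ITR)**
**Input:** A graph $G$ with parts $V_1,\dots,V_n$, and two independent transversals $X,Y$.
**Output:** yes exactly when some sequence of independent transversals leads from $X$ to $Y$, changing one part at a time.

**Theorem 4 (Bonsma and Cereceda [2]).** *It is PSPACE-complete to decide whether two proper 4-colorings of a graph are linked by proper 4-colorings, changing the color of one vertex at a time.*

It follows that ITR is PSPACE-hard. Indeed, create a part $\{x\}\times\{1,2,3,4\}$ for every vertex $x$, and join $(x,c)$ to $(y,c)$ for every edge $xy$ and every $c$. The independent transversals are then the proper 4-colorings.

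### 2.1 The Reduction

A *piece* is a connected graph with two terminals $s,t$. A set of edges of a piece is *closed* if it is a spanning tree. It is *open* if it is a spanning forest with two components, one containing $s$ and the other $t$. Pieces can be composed *in series* (end to end) or *in parallel* (identifying all the terminals $s$, and all the terminals $t$). The following is immediate.

**Remark 1.** In a series composition, a set is closed if and only if it is closed in every piece. It is open if and only if it is open in one piece and closed in the others. For a parallel composition, the same holds with "open" and "closed" interchanged.

**Construction of $H(G)$.** The graph $H(G)$ is the parallel composition of the following pieces.

- The *home* $O$ is an $s$–$t$ path with edges $h_1,\dots,h_n$.
- For each part $V_j$, the *gate* $\Gamma_j$ is an edge $h'_j$ in series with a bundle of parallel edges $\beta_v$, $v\in V_j$.
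- For each part $V_j$, the *turntable* $\Lambda_j$ is an $s$–$t$ path with edges $\alpha_v$, $v\in V_j$.
- Each vertex $v$ has $\deg_G(v)+1$ *relays*. A relay is an $s$–$t$ path with two edges $a,b$.
- Each edge $uv$ of $G$ has an *edge-gadget*, shown in Figure 1.

```
 +------------ g_u ------------+------------ g_v ------------+
 |                       a_u   |   a_v                       |
 s --z_u-- o --b_u-- o ======= o ======= o --b_v-- o --z_v-- t
                         k_u       k_v
```
*Figure 1: The edge-gadget of $uv$. A double line stands for two parallel edges.*

Formally, the edge-gadget is the series composition of two *halves*, one for each $w\in\{u,v\}$. The half of $w$ is a 4-cycle whose sides are $g_w$, $z_w$, $b_w$ and a pair of parallel edges $a_w,k_w$. Its terminals are the ends of $g_w$. The gadget has three *inner colors*, which we identify with their edge sets:
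$$\{k_u,g_v\},\qquad \{z_u,z_v\},\qquad \{k_v,g_u\}.$$

A *tunnel* is the pair $(a,b)$ of a relay, or a pair $(a_w,b_w)$ of an edge-gadget. The *track* of a vertex $v$ lists the tunnels of its relays and its tunnels $(a_v,b_v)$ in the edge-gadgets. They are listed alternately, beginning and ending with a relay. Denote them by $(a^1,b^1),\dots,(a^m,b^m)$, and set $b^0=\alpha_v$ and $a^{m+1}=\beta_v$.

The *linking colors* are the pairs $\{b^i,a^{i+1}\}$ for $0\le i\le m$ on every track, and the pairs $\{h_j,h'_j\}$ for $1\le j\le n$.

Every color has exactly two edges. The edges of an inner color lie in the same piece, and those of a linking color lie in different pieces. The construction takes polynomial time.

### 2.2 Basic properties of $H(G)$

Fix a set of edges. A tunnel $(a,b)$ is *off* if only $b$ belongs to the set, *on* if only $a$ does, and *busy* if both do. A set of edges of the gadget of $uv$ is *legal* if it is described by a row of the following table.

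| mode | edges of inner colors | tunnel of $u$ | tunnel of $v$ |
|---|---|---|---|
| $\sigma_u$ | $z_u,k_v,g_v$ | off, busy or on | off |
| $\tau_u$ | $z_u,k_u,k_v$ | off | off |
| $\tau_v$ | $z_v,k_u,k_v$ | off | off |
| $\sigma_v$ | $z_v,k_u,g_u$ | off | off, busy or on |

To *flip a color* means to replace its edge in the set by its other edge.

**Lemma 5.** *Let $F$ be a legal set of the gadget of $uv$.*

1. *$F$ is closed if one of its tunnels is busy, and open otherwise.*
2. *If flipping an inner color gives an open or closed set, then this set is legal. If both tunnels are off, the four modes are linked by such flips.*
3. *If $F$ is closed and deleting an edge of a linking color makes it open, then this edge belongs to the busy tunnel.*
4. *If $a_w\notin F$ and $F+a_w$ is acyclic, then $F$ is in mode $\sigma_w$.*

*Proof.* Consider a set that does not contain both $a_w$ and $k_w$. In the half of $w$, it is closed if and only if it uses exactly three sides. It is open if and only if it uses exactly two sides, neither of which is $g_w$. By symmetry, we only treat the modes $\sigma_u$ and $\tau_u$.

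(1) In mode $\sigma_u$, the half of $v$ contains $g_v,b_v,k_v$ and is closed. The half of $u$ contains $z_u$ and the edges of the tunnel. So it is closed if the tunnel is busy, and open otherwise. In mode $\tau_u$, the half of $u$ contains $z_u,b_u,k_u$ and is closed, while the half of $v$ contains $b_v,k_v$ and is open. We conclude by Remark 1.

(2) In mode $\sigma_u$ there are three flips to examine.

- Replacing $z_u$ by $z_v$ creates a cycle in the half of $v$.
- Replacing $k_v$ by $g_u$ leaves only $g_v,b_v$ in the half of $v$, which is then neither open nor closed.
- Replacing $g_v$ by $k_u$ creates a cycle if $a_u\in F$. Otherwise both tunnels are off, and we reach mode $\tau_u$.

In mode $\tau_u$, replacing $k_v$ by $g_u$ creates a cycle in the half of $u$. The other two flips lead to $\sigma_u$ and $\tau_v$. Thus, when both tunnels are off, the modes form the path $\sigma_u,\tau_u,\tau_v,\sigma_v$.

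(3) We may assume that the mode is $\sigma_u$ and that the tunnel of $u$ is busy. The only other edge of a linking color in $F$ is $b_v$. Deleting it leaves only $g_v,k_v$ in the half of $v$, which is then neither open nor closed.

(4) In every mode other than $\sigma_w$, the set $F$ contains $k_w$, which is parallel to $a_w$. ∎

### 2.3 Reconfiguration hardness

#### 2.3.1 Defining an independent set

For $0\le i\le m+1$, a track is *at level $i$* if its edges in the set are exactly $a^1,\dots,a^i$ and $b^i,\dots,b^m$. The track is *off* at level $0$ and *on* at level $m+1$. At a level $i$ with $1\le i\le m$, the $i$-th tunnel is busy, the earlier ones are on, and the later ones are off. The part $V_j$ is *active* if $h'_j$ belongs to the set.

A set $T$ containing exactly one edge of each color is *regular* if the following hold.

- **(R1)** Every track is at some level, and at most one part is active.
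- **(R2)** In an inactive part, one track is on and the others are off. In an active part, at most one track is not off.
- **(R3)** $T$ is legal in every edge-gadget.

A regular set is *at rest* if no part is active. We let $X(T)$ be the set of vertices whose track is on. By (R3), every gadget has a tunnel that is off, so $X(T)$ is independent in $G$. If $T$ is at rest, then $X(T)$ is an independent transversal by (R2).

**Lemma 6.** *Every regular set is a rainbow spanning tree of $H(G)$.*

*Proof.* We go through the pieces.

- The home is closed if $T$ is at rest. Otherwise it misses one edge and is open.
- The turntable $\Lambda_j$ is closed if $V_j$ is active and all its tracks are off. Otherwise it misses one edge and is open.
- The gate $\Gamma_j$ is closed if $V_j$ is active and one of its tracks is on. Otherwise it contains a single edge and is open.
- A relay or an edge-gadget is closed if it has a busy tunnel, and open otherwise, by Lemma 5(1).

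By (R1) and (R2), exactly one piece is closed. So $T$ is a spanning tree by Remark 1. ∎

The closed piece is the defect mentioned in the introduction.

Every independent transversal $X$ equals $X(T)$ for some regular tree $T$ at rest. Turn on the tracks of $X$ and turn off the others. Put the gadget of $uv$ in mode $\sigma_w$ if $w\in\{u,v\}\cap X$, and in an arbitrary mode if there is no such $w$. We fix such a tree and call it $T_X$.

Since $T_X$ uses every color, there are exactly $|V(H(G))|-1$ colors. Hence every rainbow spanning tree uses each color once, and every edge flip between two such trees is the flip of a color.

#### 2.3.2 From RSTR to ITR

**Lemma 7.** *If a rainbow spanning tree $T'$ is obtained from a regular tree $T$ by an edge flip, then $T'$ is regular.*

*Proof.* By Remark 1, $T'$ is open or closed in every piece. If the flipped color is inner, we conclude by Lemma 5(2).

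So assume that it is a linking color. In any piece, a closed set has exactly one more edge than an open set. Therefore the deleted edge lies in the closed piece of $T$, which becomes open. We distinguish cases according to this piece.

- *The home.* Some $h_j$ is replaced by $h'_j$, and $V_j$ becomes the only active part.
- *The gate $\Gamma_j$.* It contains $h'_j$ and the edge $\beta_v$ of a track that is on. Either $V_j$ becomes inactive with this track still on, or the level of this track decreases by one.
- *The turntable $\Lambda_j$.* All the tracks of the active part are off, and one of them moves to level $1$.
- *A relay or an edge-gadget.* By Lemma 5(3), the deleted edge belongs to the busy tunnel. So the level of its track changes by one.

In all cases (R1) and (R2) are preserved.

It remains to check (R3). If a gadget loses an edge, it is in some mode $\sigma_w$ and the tunnel of $w$ becomes on or off, which is legal. If a gadget gains an edge, the tunnel of some $w$ becomes busy. If this tunnel was on, the mode is $\sigma_w$ by legality. If it was off, the new edge is $a_w$, and the mode is $\sigma_w$ by Lemma 5(4). In both cases the new set is legal. ∎

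**Lemma 8.** *If $T_X$ and $T_Y$ are linked through rainbow spanning trees, then $(G,X,Y)$ is a yes-instance of ITR.*

*Proof.* All the trees of the sequence are regular by Lemma 7. Consider those that are at rest, in order. Between two consecutive ones, at most one part is ever active, because changing the active part requires passing through a tree at rest. The tracks of the inactive parts do not move. So the two corresponding independent transversals differ in at most one part. ∎

#### 2.3.3 From ITR to RSTR

**Lemma 9.** *If $(G,X,Y)$ is a yes-instance of ITR, then $T_X$ and $T_Y$ are linked through rainbow spanning trees.*

*Proof.* It suffices to treat the case $Y=X+v'-v$ with $v,v'\in V_j$. Starting from $T_X$, we proceed as follows.

1. Replace $h_j$ by $h'_j$.
2. Lower the level of the track of $v$, one unit at a time, until it is off. Its gadgets are in mode $\sigma_v$, so they stay legal.
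3. No neighbor of $v'$ belongs to $X-v$, since $Y$ is independent. So both tunnels are off in every gadget on the track of $v'$. Bring these gadgets to mode $\sigma_{v'}$ with Lemma 5(2).
4. Raise the level of the track of $v'$ until it is on, and replace $h'_j$ by $h_j$.
5. The tree now differs from $T_Y$ only in the modes of gadgets whose tunnels are both off. Correct them with Lemma 5(2).

Every move flips one color and gives a regular set, which is a rainbow spanning tree by Lemma 6. ∎

Lemmas 8 and 9 show that RSTR is PSPACE-hard on the graphs $H(G)$. These graphs are built from single edges by series and parallel compositions.

### 2.4 Outerplanar graphs

We now rearrange the pieces along a cycle. Let $\mathcal P_0$ consist of the edge-gadgets, the gates and the turntables. Let $\mathcal P_1$ consist of the relays and the home. Every linking color has one edge in each of these two classes; this is the purpose of the relays.

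**Construction of $H^\circ$.** Take disjoint copies of the pieces, with the same colors. For each piece $P$, create a new color $\{\ell_P,\ell'_P\}$. The *segment of $P$* is the parallel composition of $P$ and the edge $\ell_P$. For $i\in\{0,1\}$, the segment $L_i$ is a bundle of parallel edges $\ell'_P$, $P\in\mathcal P_i$. The graph $H^\circ$ is obtained by joining all the segments end to end in a ring.

Every piece has a Hamiltonian $s$–$t$ path with respect to which its other edges are non-crossing chords. For the edge-gadget, see Figure 1. The edge $\ell_P$ is one more such chord. Hence $H^\circ$ is outerplanar.

A set of edges is a spanning tree of $H^\circ$ if and only if it is open in one segment and closed in all the others. Let $T$ be a rainbow spanning tree of $H(G)$, and let $P$ be its closed piece. Define $T^\circ$ by adding to $T$ the edge $\ell'_P$ and the edges $\ell_Q$ for all $Q\ne P$. If $P\in\mathcal P_i$, then $T^\circ$ is open in $L_{1-i}$ and closed in every other segment. So it is a spanning tree of $H^\circ$ that uses every color exactly once.

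**Lemma 10.** *Two rainbow spanning trees $T_1,T_2$ are linked in $H(G)$ if and only if $T_1^\circ,T_2^\circ$ are linked in $H^\circ$.*

*Proof.* ($\Rightarrow$) The flip of an inner color does not change the closed piece, so it is also valid in $H^\circ$. Consider the flip of a linking color that moves the defect from $P$ to $Q$. Say that $P\in\mathcal P_i$, so that $Q\in\mathcal P_{1-i}$. In $H^\circ$ we perform three flips: we replace $\ell_Q$ by $\ell'_Q$, we flip the linking color, and we replace $\ell'_P$ by $\ell_P$. After these flips, the unique open segment is successively the segment of $Q$, the segment of $P$, and $L_i$. So all three sets are spanning trees.

($\Leftarrow$) Let $S$ be any rainbow spanning tree of $H^\circ$. It uses every color once. Let $\mathcal D$ be the set of pieces $P$ with $\ell'_P\in S$. A piece outside $\mathcal D$ is open, because $\ell_P\in S$.

Each bundle $L_i$ contains at most one edge of $S$, and at most one bundle is open. So $|\mathcal D|\in\{1,2\}$.

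- If $|\mathcal D|=1$, the open segment is a bundle, and the piece of $\mathcal D$ is closed.
- If $|\mathcal D|=2$, the open segment is that of a piece of $\mathcal D$, and the other piece of $\mathcal D$ is closed.

In both cases exactly one piece is closed. Thus deleting the new edges from $S$ gives a rainbow spanning tree of $H(G)$. Under this map, an edge flip of $H^\circ$ becomes an edge flip of $H(G)$ or changes nothing. ∎

### 2.5 Larger flips and bounded degree

*Proof of Theorem 1.* We start from $H^\circ$ and fix $k\ge1$.

If $k\ge2$, we modify every color $\{e,f\}$ as follows. Add $k-1$ new vertices, and join the $i$-th one to an arbitrary vertex of $H^\circ$ by two parallel edges $d_i,d'_i$. Replace the color $\{e,f\}$ by the $k$ colors
$$\{e,d_1\},\ \{d'_1,d_2\},\ \dots,\ \{d'_{k-1},f\}.$$
We have added as many colors as vertices, so a rainbow spanning tree still uses every color. It also uses exactly one of $d_i,d'_i$ for each $i$. So it contains either $e$ and all the $d'_i$, or $f$ and all the $d_i$.

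This gives a bijection between the old and new rainbow spanning trees, which multiplies the size of every set difference by $k$. Hence a step replacing at most $k$ edges in the new graph is exactly an edge flip in $H^\circ$. The new graph is still outerplanar.

Finally, draw the graph with its vertices on a circle and its edges inside, without crossings. Replace each vertex of degree $d$ by a path on $d$ consecutive points of the circle. Attach one of the $d$ edges to each point, in the order of the drawing. Give every path edge a color of its own.

The resulting graph is simple and outerplanar, and has maximum degree at most three. Again we have added as many colors as vertices, so every rainbow spanning tree contains all the path edges. Contracting them gives a bijection with the rainbow spanning trees of the previous graph, and this bijection preserves set differences. The theorem follows from Lemmas 8, 9 and 10. ∎

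## 3 Common bases

We begin with a sufficient condition for connectivity that holds for arbitrary matroids. Let $M,N$ be matroids on $E$, and let $r=r_M(E)$. Let $\mathcal B(M,N)$ be the family of bases of $M$ that are independent in $N$, and assume that it is not empty. When the two ranks are equal, this is the family of common bases.

A set $U\subseteq E$ is *tight* if $r_N(U)+r_M(E\setminus U)=r$. For every $B\in\mathcal B(M,N)$ we have $|B\cap U|\le r_N(U)$ and $|B\setminus U|\le r_M(E\setminus U)$. So $U$ is tight if and only if both are equalities.

For $B\in\mathcal B(M,N)$, call an element $x\notin B$ *free* if $B+x$ is independent in $N$. The exchange digraph $D(B)$ has vertex set $E$ and the following arcs, for $x\notin B$ and $y\in B$:

- $x\to y$ if $y\in C_M(B,x)$;
- $y\to x$ if $x$ is not free and $y\in C_N(B,x)$.

The next lemma is a standard part of matroid intersection [13]. We recall its proof.

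**Lemma 11.** *The elements that cannot be reached in $D(B)$ from a free element form a tight set, which contains every tight set.*

*Proof.* For a set $U$, the equality $|B\cap U|=r_N(U)$ says that $B\cap U$ spans $U$ in $N$. Equivalently, $U$ contains no free element, and no arc $y\to x$ enters $U$. Similarly, $|B\setminus U|=r_M(E\setminus U)$ holds if and only if no arc $x\to y$ enters $U$. So the tight sets are exactly the sets with no free element and no entering arc. ∎

**Lemma 12.** *If no nonempty set is tight, then any two members of $\mathcal B(M,N)$ are linked by exchanges within $\mathcal B(M,N)$.*

*Proof.* Suppose not. Choose a pair $B,B'$ that is not linked, with $|B\setminus B'|$ minimum. Subject to this, minimize the distance in $D(B)$ from the free elements to $B\setminus B'$. This distance is finite by Lemma 11.

Suppose that some $x\in B'$ is free for $B$. The circuit $C_M(B,x)$ is not contained in $B'$, so it has an element $y\in B\setminus B'$. Then $B+x-y$ belongs to $\mathcal B(M,N)$ and is closer to $B'$, a contradiction. Hence $B$ spans $B'$ in $N$. Since $|B|=|B'|$, the two sets have the same span in $N$, and therefore the same free elements.

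Let $x_0,y_1,x_1,\dots,x_{q-1},y_q$ be a shortest path from a free element to $B\setminus B'$.

**Case 1.** $q=1$.

If $C_M(B',x_0)$ were contained in $(B\cap B')+x_0$, it would equal $C_M(B,x_0)$, which contains $y_1\notin B'$. So it contains some $y'\in B'\setminus B$. The sets $B+x_0-y_1$ and $B'+x_0-y'$ belong to $\mathcal B(M,N)$. They are not linked and have a smaller difference, a contradiction.

**Case 2.** $q\ge2$.

Now $C_M(B,x_0)$ avoids $B\setminus B'$, so it equals $C_M(B',x_0)$. Thus $B_1=B+x_0-y_1$ and $B'_1=B'+x_0-y_1$ belong to $\mathcal B(M,N)$. They are not linked, and $B_1\setminus B_1'=B\setminus B'$. We obtain a contradiction by showing that $x_1,y_2,\dots,y_q$ is a path of $D(B_1)$ that starts at a free element.

- The set $B+x_0$ is independent in $N$. So $C_N(B,x_1)$ is the only circuit of $N$ in $B+x_0+x_1$. It contains $y_1$, and therefore $x_1$ is free for $B_1$.
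- Let $2\le i\le q-1$. Since the path is shortest, $y_1\notin C_N(B,x_i)$. This circuit is thus contained in $B_1+x_i$, and the arc $y_i\to x_i$ remains.
- Let $1\le i\le q-1$. If $y_1\notin C_M(B,x_i)$, the arc $x_i\to y_{i+1}$ remains for the same reason. Otherwise, note that $y_{i+1}\notin C_M(B,x_0)$, since the path is shortest. Strong circuit elimination of $y_1$ between $C_M(B,x_i)$ and $C_M(B,x_0)$ gives a circuit through $y_{i+1}$ inside $B_1+x_i$. So the arc remains in this case too. ∎

*Proof of Theorem 3.* Let $M$ be the graphic matroid of $H$. Let $N$ be the partition matroid whose classes are the colors, with capacities one. Then $\mathcal B(M,N)$ is the family of rainbow spanning trees.

Let $U$ be a nonempty set of edges, and let $p$ be the number of components of $H-U$. The set $U$ carries at least $p$ colors: this is clear if $p=1$, and follows from the assumption otherwise. Hence
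$$r_N(U)+r_M(E\setminus U)\ge p+(|V(H)|-p)>r.$$
So $U$ is not tight, and Lemma 12 applies. ∎

### 3.1 Hardness results

**Theorem 13.** *Common Base Reconfiguration is PSPACE-complete when one matroid is a partition matroid with capacities one, and the other is required to be graphic, or cographic, or transversal.*

*Proof.* In the instances of Section 2, the number of colors equals the number of edges of a spanning tree. So the graphic case follows from Theorem 1. The cographic case follows by taking the planar dual.

For the transversal case, we use the graph $H(G)$. Take a binary tree that describes its construction by series and parallel compositions. Its leaves are the edges of $H(G)$, and each node represents a piece.

Give one slot to every parallel node and two slots to every series node. The elements of our matroid are all the nodes except the root. An element is adjacent to the slots of its parent and to its own slots, if it has any. Let $A$ be the set of elements that are not leaves.

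We claim that a set $F$ of edges is a spanning tree if and only if $F\cup A$ can be perfectly matched with the slots.

Suppose that $F$ is a spanning tree. By Remark 1, it is open or closed at every node, and it is closed at the root. Send each element of $F\cup A$ to its parent if $F$ is closed there, and to itself otherwise. By Remark 1 again, each parallel node receives one element and each series node receives two.

Conversely, consider a perfect matching. Call a node *raised* if it is the root or if it is matched with a slot of its parent. A leaf is raised if and only if it belongs to $F$. A raised parallel node has one raised child, and any other parallel node has none. A raised series node has two raised children, and any other series node has one. By induction from the leaves, $F$ is closed at the raised nodes and open at the others. This proves the claim.

Now take the partition matroid whose classes are the colors and the singletons of $A$. The common bases are the sets $F\cup A$ where $F$ is a rainbow spanning tree, and exchanges correspond to edge flips. We conclude by Lemmas 8 and 9. ∎

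For two laminar matroids, one chain per vertex is again enough, and the gadgets are simpler.

**Theorem 14.** *Common Base Reconfiguration is PSPACE-complete for two laminar matroids.*

*Proof.* Let $(G,X,Y)$ be an instance of ITR. Create an element $c_v$ for every vertex $v$, and two elements $x_{v,e},y_{v,e}$ for every edge $e$ incident to $v$. The ground set is partitioned into *cells*: the sets $S_j=\{c_v:v\in V_j\}$ and the pairs $\{x_{v,e},y_{v,e}\}$.

The first matroid has the following constraints.

- For each $j$, its *row* is the union of $S_j$ and of the cells $\{x_{v,e},y_{v,e}\}$ with $v\in V_j$. The capacity of a row is its number of cells.
- For each vertex $v$ with incident edges $e_1,\dots,e_d$, where $d\geq1$, the sets $\{c_v,y_{v,e_1}\}$ and $\{x_{v,e_i},y_{v,e_{i+1}}\}$ for $1\le i<d$ have capacity one.

The second matroid has the following constraints.

- Each $S_j$ is a *column* of capacity one. For each edge $e=uv$, the union of the two cells of $e$ is a column of capacity two.
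- For each edge $e=uv$, the set $\{x_{u,e},x_{v,e}\}$ has capacity one.

Both families are laminar. For an independent transversal $Z$, let $B_Z$ contain $c_v$ and all the $x_{v,e}$ for $v\in Z$, together with all the $y_{v,e}$ for $v\notin Z$. This set is independent in both matroids and fills every row and every column. So it is a common base, and every common base fills all the rows and columns.

Assume that $B_X$ and $B_Y$ are linked. An exchange between common bases must involve two elements in the same row and the same column. They lie in the same cell, because the ends of an edge belong to different parts. Thus every base $B$ of the sequence has one element in each cell.

If $c_v\in B$, the constraints of the first matroid successively force $x_{v,e_1},\dots,x_{v,e_d}\in B$. By the constraints of the second matroid, $\{v:c_v\in B\}$ is then an independent transversal. Each exchange modifies it in at most one part, so $(G,X,Y)$ is a yes-instance.

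Conversely, let $Z$ and $Z'=Z+v'-v$ be independent transversals. Starting from $B_Z$, replace $y_{v',e}$ by $x_{v',e}$, from the last edge of $v'$ to the first. This is allowed because $v'$ has no neighbor in $Z$. Next replace $c_v$ by $c_{v'}$. Finally replace $x_{v,e}$ by $y_{v,e}$, from the first edge of $v$ to the last. No capacity is ever exceeded, and we reach $B_{Z'}$. ∎

### 3.2 Partition and laminar matroids

**Theorem 15.** *Let $M$ be a partition matroid and $N$ a laminar matroid. We can decide in polynomial time whether two members $B,B'$ of $\mathcal B(M,N)$ are linked by exchanges within $\mathcal B(M,N)$.*

*Proof.* We give a recursive algorithm. If $B=B'$, we answer yes. So we may assume that $|E|\ge2$.

If $E$ belongs to the laminar family of $N$, we delete it from the family. This does not change $\mathcal B(M,N)$, since all the bases of $M$ have size $|B|$. We then compute the largest tight set $U$ with Lemma 11, and put $R=E\setminus U$.

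**Case 1.** $U=\emptyset$.

We answer yes, by Lemma 12.

**Case 2.** $U$ and $R$ are both nonempty.

Since $U$ is tight, every member of $\mathcal B(M,N)$ meets $U$ in a base of $N|U$ and meets $R$ in a base of $M|R$. Consequently, the members of $\mathcal B(M,N)$ are exactly the unions of a member of $\mathcal B(M/R,\,N|U)$ and a member of $\mathcal B(M|R,\,N/U)$.

An exchange preserves the number of elements in $U$, so it acts on only one of these two factors. We answer yes if and only if both smaller instances are positive.

These are again instances with a partition matroid and a laminar matroid. To restrict a matroid, intersect each set of its family with the new ground set. To obtain $N/U$, intersect each set $A$ with $R$ and decrease its capacity by $|A\cap B\cap U|$. The matroid $M/R$ is obtained in the same way from $B\cap R$.

**Case 3.** $U=E$.

All the members of $\mathcal B(M,N)$ are then bases of $N$. The maximal sets of the laminar family, together with the uncovered singletons, form a partition $E_1,\dots,E_p$ of $E$. We have $p\ge2$ because $E$ is not in the family, and $N$ is the direct sum of the matroids $N|E_i$.

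An exchange must involve two elements of the same $E_i$ and of the same class $C$ of $M$. So the numbers $|B\cap E_i\cap C|$ are invariant. If one of them is different for $B'$, we answer no.

Otherwise, let $M_i$ be the partition matroid on $E_i$ with classes $E_i\cap C$ and capacities $|B\cap E_i\cap C|$. The members of $\mathcal B(M,N)$ with these invariants are exactly the unions of one member of each $\mathcal B(M_i,N|E_i)$. Every exchange acts on one factor. We answer yes if and only if all $p$ smaller instances are positive.

Each recursive step partitions the ground set into at least two nonempty sets. So there are at most $2|E|-1$ calls, and each of them takes polynomial time. ∎

*Proof of Theorem 2.* Partition matroids are laminar, so Theorem 15 gives the polynomial cases. A partition matroid with capacities one belongs to all five classes, and each of its representations is easy to construct. So Theorem 13 applies as soon as one of the two classes is that of graphic, cographic or transversal matroids. The only remaining pair consists of two laminar matroids, and it is covered by Theorem 14. ∎

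### 3.3 Still open – Ladders

RSTR is polynomial on cactus graphs. Their graphic matroids are partition matroids, so Theorem 15 applies. It is hard on outerplanar graphs, but our instances have an inner face adjacent to many other inner faces. We leave two questions.

- What is the complexity of RSTR on ladders, or more generally on outerplanar graphs whose weak dual is a path?
- Is Common Base Reconfiguration polynomial for a partition matroid and a lattice path matroid?
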